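\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Module homomorphisms over arbitrary $C^*$-algebras]
{Factorization and hyperreflexivity for actions of arbitrary $C^*$-algebras on non-commutative $L^p$-spaces}
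\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a $C^*$-algebra and let $1<p,q<\infty$. Consider Banach $\A$-modules $\X$ and $\Y$ which, as Banach spaces, are isomorphic to subquotients of a non-commutative $L^p$-space and of a non-commutative $L^q$-space, the actions being arbitrary. If $q\le2\le p$, then:
(i) every module homomorphism from a submodule of $\X$ to $\Y$ extends to $\X$ and factors through a $*$-representation of $\A$ on a Hilbert space;
(ii) every derivation from $\A$ to $B(\X,\Y)$ is inner, and $\Hom_\A(\X,\Y)$ is hyperreflexive, with constants that do not depend on $\A$.
For every other pair $(p,q)$, assertion (ii) holds for all such modules if and only if $\A$ is nuclear. The proof of (i) and (ii) transfers the recent solution of Kadison's similarity problem from Hilbert space by means of a random walk.
\end{abstract}

\maketitle

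\section*{Introduction}

Let $\A$ be a $C^*$-algebra, and let $\X$ and $\Y$ be Banach right $\A$-modules. For $T\in B(\X,\Y)$, put
\[
\delta(T)=\sup_{\Vert x\Vert\le1}\inf\bigl\{\Vert T(x)-\Phi(x)\Vert:\Phi\in\Hom_\A(\X,\Y)\bigr\},
\]
where $\Hom_\A(\X,\Y)$ is the space of continuous module homomorphisms. This space is hyperreflexive, in the sense of Arveson \cite{Ar} and Larson \cite{La}, if for some constant $C$
\[
\dist\bigl(T,\Hom_\A(\X,\Y)\bigr)\le C\,\delta(T)\quad(T\in B(\X,\Y)).
\]
The property has a cohomological source. With the operations
\[
(aT)(x)=T(xa),\quad(Ta)(x)=T(x)a,
\]
the space $B(\X,\Y)$ is an $\A$-bimodule. Each $T$ implements the inner derivation $\ad(T)(a)=aT-Ta$, and hyperreflexivity follows as soon as every derivation from $\A$ to $B(\X,\Y)$ is inner.

For $*$-representations on Hilbert space, Christensen \cite{Ch1,Ch2} obtained such estimates for injective von Neumann algebras and in the presence of a cyclic vector. Kirchberg \cite{Ki} showed that the general derivation problem is equivalent to Kadison's similarity problem. The latter was solved in 2026 in a preprint of OpenAI \cite{O1}: every bounded unital representation of a $C^*$-algebra on a Hilbert space is similar to a $*$-representation, and all von Neumann algebras are hyperreflexive with one constant.

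Outside Hilbert space, the results known to us require either amenability or a very particular action. Alaminos, Extremera, Godoy, and Villena \cite{AEGV} proved that $\Hom_\A(\X,\Y)$ is hyperreflexive when $\A$ is nuclear and $\Y$ is a dual module. They also proved it for a von Neumann algebra $\M$ acting by multiplication on its own spaces $L^p(\M)$ and $L^q(\M)$, provided that $\M$ is injective or $q<p$. Banach space versions of the similarity theorem are due to Kriegler and Le Merdy \cite{KLM,LM}, for commutative and nuclear algebras and for amenable groups.

The purpose of this paper is to determine exactly when nuclearity can be dispensed with on the scale of reflexive $L^p$-spaces. By an \emph{$L^p$-subquotient} we mean a Banach space isomorphic to a closed subspace of a quotient of a Haagerup space $L^p(\M)$. Let $\A$ be any $C^*$-algebra. Let $\X$ be an $L^p$-subquotient with $2\le p<\infty$, on which $\A$ acts in any bounded way; the action need have nothing to do with the multiplication of $\M$. We prove the following.
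\begin{enumerate}
\item[(i)]
Every module homomorphism from a closed submodule of $\X$ to a module of cotype $2$ extends to $\X$. The extension factors, by module homomorphisms, through a $*$-representation of $\A$ on a Hilbert space.
\item[(ii)]
If the module $\Y$ is an $L^q$-subquotient with $1<q\le2$, then every derivation from $\A$ to $B(\X,\Y)$ is inner, and $\Hom_\A(\X,\Y)$ is hyperreflexive. The constants do not depend on $\A$.
\end{enumerate}
For $\A=\mathbb C$, assertion (i) is the theorem of Kwapie\'n \cite{Kw} and Maurey \cite{Ma} for these spaces. For the identity map of a Hilbert space it is the similarity theorem. The range of exponents in (ii) is exact: for every other pair $1<p,q<\infty$, and every non-nuclear $\A$, there is an injective von Neumann algebra $\M\supseteq\A$ for which $\Hom_\A(L^p(\M),L^q(\M))$ is not hyperreflexive.

Our method is a transference principle which holds for every group of isometries. It is proved in Section~\ref{s1}. In the absence of an invariant mean, we follow a long random path in the group, attach a test vector to each step, and transport all the test vectors back to the origin. Their signed sum is a martingale with small increments, whose norm in $L^p$ is governed by covariances alone. This turns Hilbertian estimates which vary along the group into one uniformly bounded representation on a Hilbert space. Averages along random walks in unitary groups are also used, for a different purpose, in \cite{O2}. The comparison of the forward and backward parts of a path resembles the argument for Markov type in \cite{NPSS}.

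In Section~\ref{s2} we combine this principle with the similarity theorem to obtain (i). Section~\ref{s3} contains (ii) and the converse. The converse is based on the row and column decompositions of Haagerup and Pisier \cite{HP,P1,P2}.

We use \cite[Theorem~1.1]{O1} as it stands, in Lemma~\ref{kad} only, and we do not give a new proof of it. Our classification leaves out the exponents $1$ and $\infty$. It concerns all actions at once, so outside the range $q\le2\le p$ it does not decide what happens for one given action. We do not know whether type $2$ of $\X$ suffices in (i).

All $C^*$-algebras will be unital, and all modules will be unital and contractive right modules, so that unitaries act isometrically. The general case reduces to this one, with a change of constants, by adjoining a unit and passing to the equivalent norm $\sup\{\Vert xa\Vert:\Vert a\Vert\le1\}$. Derivations are continuous, as they are automatically by \cite{Ri}. We write $p^*$ for the exponent conjugate to $p$, and $[n]$ for $\{1,\ldots,n\}$.

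\section{Averaging quadratic forms along a random path}\label{s1}

We shall use Ky Fan's lemma in the following form.

\begin{lemma}\label{kf}
Let $\mathcal C$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal F$ be a set of bounded, convex, lower semicontinuous real functions on $\mathcal C$. Suppose that $\inf_{\mathcal C}(F_1+\cdots+F_n)\le0$ for all $F_1,\ldots,F_n\in\mathcal F$, repetitions being allowed. Then there is a point of $\mathcal C$ at which every $F\in\mathcal F$ is non-positive.
\end{lemma}

\begin{proof}
Approximating the coefficients by rationals shows that every convex combination of members of $\mathcal F$ has non-positive infimum. This infimum is attained. Now apply \cite[9.10]{DJT} to the convex hull of $\mathcal F$.
\end{proof}

Let $\X$ be a Banach space. A \emph{quadratic form} on $\X$ will mean the diagonal of a positive semidefinite sesquilinear form. Let $\Q(\X)$ be the set of quadratic forms $h$ with $h(x)\le\Vert x\Vert^2$ $(x\in\X)$. It is convex, and it is compact for pointwise convergence. Put
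\[
\sigma(x_1,\ldots,x_n)^2=\max_{h\in\Q(\X)}\frac1n\sum_{k=1}^nh(x_k).
\]
Since $\Q(\X)$ contains $|\phi|^2$ for each $\phi$ in the unit ball of $\X^*$, we have
\begin{equation}\label{sig}
\frac1n\max_k\Vert x_k\Vert^2\le\sigma(x_1,\ldots,x_n)^2\le\frac1n\sum_{k=1}^n\Vert x_k\Vert^2.
\end{equation}

Let $k_1,k_2,\ldots$ be uniformly distributed on $[n]$, let $\varepsilon_1,\varepsilon_2,\ldots$ be random signs, and let all these variables be independent. Define
\[
\beta(n,L)=\sup\frac1L\,\E\Bigl\Vert\sum_{t=1}^L\varepsilon_t\,x_t(k_1,\ldots,k_t)\Bigr\Vert^2,
\]
the supremum being taken over all maps $x_t\colon[n]^t\to\X$ such that
\begin{equation}\label{adm}
\sigma\bigl(x_t(\mathbf j,1),\ldots,x_t(\mathbf j,n)\bigr)\le1
\quad(t\in[L],\ \mathbf j\in[n]^{t-1}).
\end{equation}
We say that $\X$ has \emph{diffusive type $2$ with constant $\rho\ge1$} if
\[
\limsup_{L\to\infty}\beta(n,L)\le\rho^2\quad(n\in\mathbb N).
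\]
A space $\Y$ has cotype $2$ with constant $c$ if $\sum\Vert y_t\Vert^2\le c^2\,\E\Vert\sum\varepsilon_ty_t\Vert^2$ for all finite sequences in $\Y$. Type $2$ is defined by the reverse inequality.

\begin{proposition}\label{dt}
\begin{enumerate}
\item[(i)]
Suppose that $\X$ has diffusive type $2$ with constant $\rho$. Then so do its closed subspaces and its quotients. A space which is $d$-isomorphic to $\X$ has diffusive type $2$ with constant $d\rho$. Moreover, $\X$ has type $2$ with constant $2\rho$.
\item[(ii)]
Let $\M$ be a von Neumann algebra, and let $2\le p<\infty$. Then $L^p(\M)$ has diffusive type $2$ with a constant depending only on $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Passing to a subspace, or to a larger norm, can only increase $\sigma$. This gives the assertions about subspaces and isomorphisms.

For a quotient $\X/\mathcal Z$, it suffices to lift each $n$-tuple $y$ with $\sigma(y)^2<s$ to an $n$-tuple $x$ with $\sigma(x)^2\le s$. Suppose that this is impossible. To each lift $x$ attach the affine function $F_x(h)=s-\frac1n\sum_kh(x_k)$ on $\Q(\X)$. Each $F_x$ takes a negative value. Since $h$ is convex, an average of finitely many functions $F_x$ is dominated by the function attached to the average of the lifts. Lemma~\ref{kf} therefore gives one $h\in\Q(\X)$ with $\frac1n\sum_kh(x_k)\ge s$ for all lifts $x$. The function $x+\mathcal Z\mapsto\inf_{z\in\mathcal Z}h(x+z)$ belongs to $\Q(\X/\mathcal Z)$. Hence $\sigma(y)^2\ge s$, a contradiction.

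Now fix $x_1,\ldots,x_n\in\X$. By the finite-dimensional central limit theorem, $L^{-1/2}\sum_{t\le L}\varepsilon_tx_{k_t}$ converges in law to $n^{-1/2}\sum_k\gamma_kx_k$, where the $\gamma_k$ are independent standard Gaussian variables. With \eqref{sig}, this gives $\E\Vert\sum\gamma_kx_k\Vert^2\le\rho^2\sum\Vert x_k\Vert^2$. Replacing Gaussians by signs costs a factor of at most $\pi/2$.

(ii) For $p=2$, orthogonality gives $\beta(n,L)\le1$. Let $p>2$, let the maps $x_t$ satisfy \eqref{adm}, and put $d_t=\varepsilon_tx_t(k_1,\ldots,k_t)$. Only finitely many elements of $L^p(\M)$ are involved, so after passing to a corner we may assume that $\M$ has a faithful normal state. The $d_t$ are martingale differences in $L^p(L^\infty(\Omega)\otimes\M)=L^p(\Omega;L^p(\M))$, where $\Omega$ is the underlying finite probability space. Write $\E_{t-1}$ for the expectation given the first $t-1$ indices and signs. The non-commutative Burkholder inequality of Junge and Xu \cite{JX} states that $\Vert\sum d_t\Vert_p$ is at most a constant $C_p$ times the largest of
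\[
\Bigl\Vert\sum_t\E_{t-1}(d_t^*d_t)\Bigr\Vert_{p/2}^{1/2},\quad
\Bigl\Vert\sum_t\E_{t-1}(d_td_t^*)\Bigr\Vert_{p/2}^{1/2},\quad
\Bigl(\sum_t\Vert d_t\Vert_p^p\Bigr)^{1/p}.
\]
If $b$ is a positive element of the unit ball of $L^{(p/2)^*}(\M)$, then the forms $x\mapsto\Tr(bx^*x)$ and $x\mapsto\Tr(bxx^*)$ belong to $\Q(L^p(\M))$. So, by \eqref{adm} and duality, $\E_{t-1}(d_t^*d_t)$ and $\E_{t-1}(d_td_t^*)$ take their values in the unit ball of $L^{p/2}(\M)$. The first two quantities are thus at most $\sqrt L$. By \eqref{sig}, the third is at most $L^{1/p}\sqrt n$, which is $o(\sqrt L)$. Hence $\limsup_L\beta(n,L)\le C_p^2$.
\end{proof}

Here is the construction on which the paper rests. Let a group $G$ act on the right of $\X$ by linear isometries. Given $x_1,\ldots,x_n\in\X$, $g_1,\ldots,g_n\in G$, and $L\in\mathbb N$, define
\begin{equation}\label{path}
\begin{gathered}
l_t=g_{k_1}\cdots g_{k_{t-1}},\qquad r_t=g_{k_{t+1}}\cdots g_{k_L},\\
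u=g_{k_1}\cdots g_{k_L}=l_tg_{k_t}r_t,\qquad v=\sum_{t=1}^L\varepsilon_t\,x_{k_t}l_t^{-1}.
\end{gathered}
\end{equation}
Both $l_t$ and $r_t$ are independent of $k_t$. Furthermore, $l_t$ depends only on $k_1,\ldots,k_{t-1}$, and $\sigma$ is invariant under the action of $G$. Consequently,
\begin{equation}\label{vest}
\frac1L\,\E\Vert v\Vert^2\le\beta(n,L)\,\sigma(x_1,\ldots,x_n)^2.
\end{equation}

\begin{theorem}\label{forms}
Let $\X$ be a Banach space of diffusive type $2$ with constant $\rho$, let $G$ be a group acting on $\X$ by linear isometries, and let $f\colon\X\to[0,\infty[$ be a $G$-invariant function such that $f\le h_0$ for some $h_0\in\Q(\X)$. Then there is a quadratic form $\varphi$ on $\X$ such that
\[
f(x)\le\varphi(x)\le2\Vert x\Vert^2,\quad\varphi(xg)\le2\rho^2\varphi(x)
\quad(x\in\X,\ g\in G).
\]
\end{theorem}

\begin{proof}
For $h\in\Q(\X)$, let $\mathcal C(h)\subseteq\Q(\X)$ be the closed convex hull of the forms $x\mapsto h(xg)$, $g\in G$. We first find $\bar h\in\mathcal C(h)$ and $h'\in\Q(\X)$ such that
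\begin{equation}\label{step}
\bar h(xg)\le\rho^2h'(x)\quad(x\in\X,\ g\in G).
\end{equation}
We apply Lemma~\ref{kf} to the functions $(\bar h,h')\mapsto\bar h(xg)-\rho^2h'(x)$ on $\mathcal C(h)\times\Q(\X)$. Take pairs $(x_1,g_1),\ldots,(x_n,g_n)$, and adopt the notation \eqref{path}. The form
\[
\bar h_L(x)=\frac1L\sum_{t=1}^L\E\,h(xr_t)
\]
belongs to $\mathcal C(h)$. We have $vu=\sum_t\varepsilon_tx_{k_t}g_{k_t}r_t$. Averaging over the signs, and then using \eqref{vest}, we obtain
\[
\frac1n\sum_{k=1}^n\bar h_L(x_kg_k)=\frac1L\,\E\,h(vu)
\le\frac1L\,\E\Vert v\Vert^2\le\beta(n,L)\,\sigma(x_1,\ldots,x_n)^2.
\]
Choose $h'$ at which $\sigma(x_1,\ldots,x_n)$ is attained, and let $L\to\infty$. This verifies the hypothesis of Lemma~\ref{kf}, and \eqref{step} follows.

Starting from $h_0$, use \eqref{step} repeatedly to get $\bar h_j\in\mathcal C(h_j)$ and $h_{j+1}\in\Q(\X)$ with $\bar h_j(xg)\le\rho^2h_{j+1}(x)$ for all $x$ and $g$. Replacing $(x,g)$ by $(xw,w^{-1}g)$ shows that $\bar h_j(xg)\le\rho^2h_{j+1}(xw)$ for every $w\in G$. Taking convex combinations and limits gives
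\[
\bar h_j(xg)\le\rho^2\bar h_{j+1}(x)\quad(x\in\X,\ g\in G,\ j\ge0).
\]
In the same way, the invariance of $f$ gives $f\le\bar h_0$. The form $\varphi=\sum_{j\ge0}2^{-j}\bar h_j$ has all the required properties.
\end{proof}

Suppose now that $G$ acts on the right of both $\X$ and $\Y$ by linear isometries. Then $(g\cdot T)(x)=T(xg)g^{-1}$ defines an isometric left action on $B(\X,\Y)$. A \emph{cocycle} is a map $b\colon G\to B(\X,\Y)$ with $b(gw)=b(g)+g\cdot b(w)$ for all $g,w\in G$. For $S\in B(\X,\Y)$, we write
\[
b_S(g)=b(g)+g\cdot S-S.
\]

\begin{theorem}\label{cocy}
Let $\X$ have diffusive type $2$ with constant $\rho$, let $\Y$ be reflexive and have cotype $2$ with constant $c$, and let $b\colon G\to B(\X,\Y)$ be a cocycle with $\Vert b(g)\Vert\le1$ $(g\in G)$. Then there are $S\in B(\X,\Y)$ with $\Vert S\Vert\le1$ and $h\in\Q(\X)$ such that
\[
\Vert b_S(g)(x)\Vert^2\le c^2\rho^2h(x)\quad(x\in\X,\ g\in G).
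\]
\end{theorem}

\begin{proof}
The unit ball of $B(\X,\Y)$ is compact in the weak operator topology. On the product of this ball with $\Q(\X)$, the functions
\[
(S,h)\mapsto\Vert b_S(g)(x)\Vert^2-c^2\rho^2h(x)
\]
are bounded, convex, and lower semicontinuous. We check the hypothesis of Lemma~\ref{kf} for them.

Take pairs $(x_1,g_1),\ldots,(x_n,g_n)$. The function attached to a pair $(0,g)$ is zero. After adjoining the pairs $(0,g_k^{-1})$, we may therefore assume that $g_{k_1}$ and $g_{k_1}^{-1}$ have the same law. In the notation \eqref{path}, $l_t^{-1}$ is then distributed as a product of $t-1$ independent steps, and $r_t$ as a product of $L-t$ of them. It follows that the operator
\begin{equation}\label{SL}
S_L:=\frac1L\sum_{t=1}^L\E\,b(r_t)=\frac1L\sum_{t=1}^L\E\,b(l_t^{-1})
\end{equation}
is well defined, and $\Vert S_L\Vert\le1$.

The cocycle identity gives $l^{-1}\cdot b(l)=-b(l^{-1})$, and hence
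\[
l_t^{-1}\cdot b(u)=b(g_{k_t})+g_{k_t}\cdot b(r_t)-b(l_t^{-1}).
\]
Evaluating at $x_{k_t}$, we find that
\[
\bigl\Vert b(u)(x_{k_t}l_t^{-1})\bigr\Vert
=\bigl\Vert\bigl(b(g_{k_t})+g_{k_t}\cdot b(r_t)-b(l_t^{-1})\bigr)(x_{k_t})\bigr\Vert.
\]
Condition on $k_t=k$, and average the vector on the right over the other steps and over $t$. By \eqref{SL}, the result is $b_{S_L}(g_k)(x_k)$. Jensen's inequality, the cotype of $\Y$, and \eqref{vest} now yield
\begin{align*}
\frac1n\sum_{k=1}^n\Vert b_{S_L}(g_k)(x_k)\Vert^2
&\le\frac1L\,\E\sum_{t=1}^L\bigl\Vert b(u)(x_{k_t}l_t^{-1})\bigr\Vert^2\\
&\le\frac{c^2}L\,\E\Vert b(u)(v)\Vert^2
\le c^2\beta(n,L)\,\sigma(x_1,\ldots,x_n)^2.
\end{align*}
Choose $h$ at which $\sigma(x_1,\ldots,x_n)$ is attained, and let $L\to\infty$.
\end{proof}

\section{Factorization through $*$-representations}\label{s2}

\subsection{Modules of diffusive type $2$}

A \emph{Hilbert space module} over $\A$ is a module whose norm comes from an inner product. Under our conventions the unitaries of $\A$ act as unitary operators on such a module, so that $\langle\xi a,\eta\rangle=\langle\xi,\eta a^*\rangle$. Thus Hilbert space modules are just $*$-representations of $\A^{\mathrm{op}}$. The orthogonal projection onto a closed submodule is a module homomorphism.

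According to \cite[Theorem~1.1]{O1}, every bounded unital homomorphism from a unital $C^*$-algebra into $B(\Hi)$ is similar to a $*$-homomorphism. A standard argument makes this uniform.

\begin{lemma}\label{kad}
For each $K\ge1$ there is a constant $\kappa(K)$ with the following property. Let a $C^*$-algebra $\A$ act unitally on the right of a Hilbert space $\Hi$, with $\Vert\xi a\Vert\le K\Vert\xi\Vert\Vert a\Vert$. Then $\Hi$ is a Hilbert space module for a norm $|\cdot|$ such that
\[
\Vert\xi\Vert\le|\xi|\le\kappa(K)\Vert\xi\Vert\quad(\xi\in\Hi).
\]
\end{lemma}

\begin{proof}
Otherwise, for each $n$, there is a pair $(\A_n,\Hi_n)$ for which the constant $n$ fails. The $C^*$-algebra $\prod\A_n$ acts on the Hilbert sum $\bigoplus\Hi_n$ with bound $K$. The similarity theorem, applied to the opposite algebra, gives an equivalent Hilbertian norm which is invariant under all unitaries. Its restrictions to the spaces $\Hi_n$ give a contradiction.
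\end{proof}

We put $\lambda(\rho)=\sqrt2\,\kappa(\sqrt2\rho)$.

\begin{proposition}\label{hil}
Let $\A$ be a $C^*$-algebra, let $\X$ be a Banach $\A$-module of diffusive type $2$ with constant $\rho$, and let $f\colon\X\to[0,\infty[$ be invariant under the unitary group of $\A$, with $f\le h$ for some $h\in\Q(\X)$. Then there are a Hilbert space module $\Hi$ and $J\in\Hom_\A(\X,\Hi)$, with dense range, such that
\[
\Vert J\Vert\le\lambda(\rho),\quad f(x)\le\Vert J(x)\Vert^2\quad(x\in\X).
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{forms} to the unitary group. Let $\Hi$ be the Hausdorff completion of $\X$ for the seminorm $\varphi^{1/2}$, and let $J$ be the canonical map. By the Russo--Dye theorem, every element of the open unit ball of $\A$ is a convex combination of unitaries. Hence $\varphi(xa)\le2\rho^2\Vert a\Vert^2\varphi(x)$, and $\A$ acts on $\Hi$ with bound $\sqrt2\rho$. It remains to renorm $\Hi$ by Lemma~\ref{kad}.
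\end{proof}

\begin{theorem}\label{ext}
Let $\A$ be a $C^*$-algebra, let $\X$ be a Banach $\A$-module of diffusive type $2$ with constant $\rho$, let $\X_0$ be a closed submodule of $\X$, and let $\Y$ be a Banach $\A$-module of cotype $2$ with constant $c$. Then, for each $\Phi\in\Hom_\A(\X_0,\Y)$, there are a Hilbert space module $\Hi$, $J\in\Hom_\A(\X,\Hi)$, and $\Psi\in\Hom_\A(\Hi,\Y)$ such that
\[
\Phi=\Psi\circ J|_{\X_0},\quad\Vert\Psi\Vert\Vert J\Vert\le c\rho\lambda(\rho)\Vert\Phi\Vert.
\]
\end{theorem}

\begin{proof}
Assume that $\Vert\Phi\Vert=1$. For $x_1,\ldots,x_n\in\X_0$, we have
\[
\frac1n\sum_{k=1}^n\Vert\Phi(x_k)\Vert^2
\le\frac{c^2}L\,\E\Bigl\Vert\sum_{t=1}^L\varepsilon_tx_{k_t}\Bigr\Vert^2
\le c^2\beta(n,L)\,\sigma(x_1,\ldots,x_n)^2,
\]
where $\beta$ and $\sigma$ are computed in $\X$. Let $L\to\infty$. Lemma~\ref{kf} then gives $h\in\Q(\X)$ with $\Vert\Phi(x)\Vert^2\le c^2\rho^2h(x)$ for all $x\in\X_0$.

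Define $f(x)=(c\rho)^{-2}\Vert\Phi(x)\Vert^2$ on $\X_0$, and $f=0$ elsewhere. This function is invariant under unitaries. Let $\Hi$ and $J$ be given by Proposition~\ref{hil}. The formula $J(x)\mapsto\Phi(x)$ defines a module homomorphism of norm at most $c\rho$ on the closure of $J(\X_0)$. Take for $\Psi$ its composition with the orthogonal projection onto that closure.
\end{proof}

\subsection{Subquotients of non-commutative $L^p$-spaces}

By Proposition~\ref{dt}, every $L^p$-subquotient with $2\le p<\infty$ has diffusive type $2$. Every $L^q$-subquotient with $1<q\le2$ is reflexive, and its dual is an $L^{q^*}$-subquotient. The dual has type $2$, so the space itself has cotype $2$. Preduals of von Neumann algebras have cotype $2$ as well \cite{TJ}.

\begin{corollary}
Let $\A$ be a $C^*$-algebra, let $2\le p<\infty$, and let $\X$ be a Banach $\A$-module which is an $L^p$-subquotient.
\begin{enumerate}
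\item[(i)]
Let $\Y$ be a Banach $\A$-module of cotype $2$, for instance an $L^q$-subquotient with $1<q\le2$, or the predual of a von Neumann algebra. Then every continuous module homomorphism from a closed submodule of $\X$ to $\Y$ extends to one on $\X$ which factors through a Hilbert space module.
\item[(ii)]
Every closed submodule of $\X$ of cotype $2$ is isomorphic to a Hilbert space module, and is the range of a bounded projection which commutes with $\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{ext}. For (ii), apply (i) to the identity map of the submodule.
\end{proof}

\section{Derivations and the distance to the homomorphisms}\label{s3}

We shall use two estimates from \cite[Proposition~2.1, Theorems~2.2 and~2.3]{AEGV}. They hold for all Banach $\A$-modules $\X$ and $\Y$, and all $T\in B(\X,\Y)$. The first is
\begin{equation}\label{a1}
\Vert\ad(T)\Vert\le8\sup\bigl\{\Vert aTb\Vert:a,b\in\A_+\text{ contractions, }ab=0\bigr\}\le8\,\delta(T).
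\end{equation}
The second is that, when $\A$ has real rank zero,
\begin{equation}\label{a2}
\Vert\ad(T)\Vert\le8\sup\bigl\{\Vert e^\perp Te\Vert:e\in\A\text{ projection}\bigr\}.
\end{equation}

\subsection{Modules of diffusive type $2$}

\begin{proposition}\label{red}
Let $\A$ be a $C^*$-algebra, let $\X$ be a Banach $\A$-module of diffusive type $2$ with constant $\rho$, let $\Y$ be a reflexive Banach $\A$-module of cotype $2$ with constant $c$, and let $D\colon\A\to B(\X,\Y)$ be a derivation with $\Vert D\Vert\le1$. Then there are $S\in B(\X,\Y)$, a Hilbert space module $\Hi$, $J\in\Hom_\A(\X,\Hi)$, and a derivation $D_1\colon\A\to B(\Hi,\Y)$ such that
\[
D(a)+\ad(S)(a)=D_1(a)\circ J\quad(a\in\A),
\]
with $\Vert S\Vert\le1$, $\Vert J\Vert\le\lambda(\rho)$, and $\Vert D_1\Vert\le2c\rho$.
\end{proposition}

\begin{proof}
The map $b(u)=D(u)u^{-1}$ is a cocycle on the unitary group of $\A$, bounded by $1$. Take $S$ and $h$ from Theorem~\ref{cocy}, and set $D'=D+\ad(S)$. Then $D'(u)u^{-1}=b_S(u)$. Therefore $\Vert D'(u)(x)\Vert\le c\rho\,h(x)^{1/2}$ for every unitary $u$ and every $x\in\X$.

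For unitaries $u$ and $w$, we have
\[
D'(w)(xu)=D'(uw)(x)-D'(u)(x)w.
\]
So the invariant function
\[
f(x)=(2c\rho)^{-2}\sup_{u,w}\Vert D'(w)(xu)\Vert^2
\]
satisfies $f\le h$. Let $\Hi$ and $J$ be given by Proposition~\ref{hil}. By the Russo--Dye theorem,
\[
\Vert D'(a)(x)\Vert\le2c\rho\Vert a\Vert\Vert J(x)\Vert\quad(a\in\A,\ x\in\X).
\]
Thus $D_1(a)(J(x))=D'(a)(x)$ defines a linear map $D_1\colon\A\to B(\Hi,\Y)$ of norm at most $2c\rho$. It is a derivation because $J$ is a module homomorphism with dense range.
\end{proof}

\begin{theorem}\label{der}
For each $\rho\ge1$ there is a constant $C(\rho)$ with the following property. Let $\A$ be a $C^*$-algebra, and let $\X$ and $\Y$ be Banach $\A$-modules. Suppose that $\Y$ is reflexive, and that $\X$ and $\Y^*$ have diffusive type $2$ with constant $\rho$. Then each derivation $D\colon\A\to B(\X,\Y)$ has the form $\ad(S)$ with $\Vert S\Vert\le C(\rho)\Vert D\Vert$. Consequently,
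\[
\dist\bigl(T,\Hom_\A(\X,\Y)\bigr)\le C(\rho)\Vert\ad(T)\Vert\le8C(\rho)\,\delta(T)
\quad(T\in B(\X,\Y)).
\]
\end{theorem}

\begin{proof}
Assume that $\Vert D\Vert\le1$. We proceed in three steps.

First, let $\X$ and $\Y$ both be Hilbert space modules. The formula
\[
(y,x)a=\bigl(ya+D(a)(x),\,xa\bigr)
\]
defines an action of $\A$ on the Hilbert sum $\Y\oplus\X$, with bound $2$. Let $|\cdot|$ be the norm provided by Lemma~\ref{kad}. The $|\cdot|$-orthogonal complement of the submodule $\Y\oplus0$ is a submodule. It has the form $\{(S(x),x):x\in\X\}$ for a linear map $S$, and
\[
\Vert S(x)\Vert\le|(S(x),x)|\le|(0,x)|\le\kappa(2)\Vert x\Vert.
\]
Its invariance says that $S(xa)=S(x)a+D(a)(x)$. That is, $D=\ad(S)$.

Second, let $\X$ have diffusive type $2$ with constant $\rho$, and let $\Y$ be a Hilbert space module. Apply Proposition~\ref{red} with $c=1$. By the first step, $D_1=\ad(S_1)$ with $\Vert S_1\Vert\le2\rho\kappa(2)$. Then $D=\ad(S_1\circ J-S)$, and the implementing operator has norm at most
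\[
C_1=1+2\rho\kappa(2)\lambda(\rho).
\]

Finally, consider the general case. By Proposition~\ref{dt}, $\Y^*$ has type $2$ with constant $2\rho$, so $\Y$ has cotype $2$ with that constant. Proposition~\ref{red} gives $S$, $J$, and a derivation $D_1\colon\A\to B(\Hi,\Y)$ with $\Vert D_1\Vert\le4\rho^2$.

The duals $\Y^*$ and $\Hi^*$ are right modules over the $C^*$-algebra $\A^{\mathrm{op}}$. Transposition maps $B(\Hi,\Y)$ isometrically onto $B(\Y^*,\Hi^*)$, and it interchanges the left and right actions. Hence $a\mapsto D_1(a)^*$ is a derivation of $\A^{\mathrm{op}}$ to which the second step applies. Transposing back, we get $D_1=\ad(S_1)$ with $\Vert S_1\Vert\le4\rho^2C_1$. Once more $D=\ad(S_1\circ J-S)$, and we can take $C(\rho)=1+4\rho^2\lambda(\rho)C_1$.

For the distance estimate, apply this to $D=\ad(T)$. Then $T-S$ is a module homomorphism, and \eqref{a1} completes the proof.
\end{proof}

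\subsection{Subquotients of non-commutative $L^p$-spaces}

\begin{corollary}\label{lp}
Let $1<q\le2\le p<\infty$, and let $d\ge1$. Then there is a constant $C=C(p,q,d)$ with the following property. Let $\A$ be a $C^*$-algebra, and let $\X$ and $\Y$ be Banach $\A$-modules which are $d$-isomorphic, as Banach spaces, to subspaces of quotients of a non-commutative $L^p$-space and of a non-commutative $L^q$-space, respectively. Then every derivation from $\A$ to $B(\X,\Y)$ is inner, and $\Hom_\A(\X,\Y)$ is hyperreflexive with constant at most $C$. If $\A$ has real rank zero, then
\[
\dist\bigl(T,\Hom_\A(\X,\Y)\bigr)\le C\sup\bigl\{\Vert e^\perp Te\Vert:e\in\A\text{ projection}\bigr\}
\]
for each $T\in B(\X,\Y)$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{dt}, Theorem~\ref{der}, and \eqref{a2}.
\end{proof}

In particular, the corollary applies to $\Hom_\N(L^p(\M),L^q(\M))$ for every inclusion $\N\subseteq\M$ of von Neumann algebras. We now show that the restriction on the exponents is necessary.

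Hyperreflexivity passes, with the same constant, from a pair of modules to a pair of submodules which are ranges of contractive module projections. To see this, extend an operator between the submodules by means of the projection. This does not increase $\delta$, and it does not decrease the distance to the homomorphisms.

For an $N$-tuple $a=(a_k)$ in $B(\Hi)$, put
\[
\Vert a\Vert_r=\Bigl\Vert\sum_ka_ka_k^*\Bigr\Vert^{1/2},\quad
\Vert a\Vert_c=\Bigl\Vert\sum_ka_k^*a_k\Bigr\Vert^{1/2}.
\]
We need the following criterion of Pisier (\cite[Theorem~2.9]{P1}, restated as \cite[Theorem~3]{P2}), found independently by Christensen and Sinclair. A von Neumann algebra $\N\subseteq B(\Hi)$ is injective if there is a constant $C$ with this property: whenever a finite tuple in $\N$ can be written as $a+b$ with tuples $a,b$ in $B(\Hi)$ and $\Vert a\Vert_r,\Vert b\Vert_c\le1$, it can be written as $a'+b'$ with tuples $a',b'$ in $\N$ and $\Vert a'\Vert_r,\Vert b'\Vert_c\le C$.

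\begin{proposition}\label{inj}
Let $\A$ be a $C^*$-algebra, let $\Hi$ be a Hilbert space module over $\A$, and let $1<p<2$. Suppose that $\Hom_\A(\ell^p(\Hi),\ell^2(\Hi))$ is hyperreflexive. Then the von Neumann algebra $\N=\Hom_\A(\Hi,\Hi)$ is injective.
\end{proposition}

\begin{proof}
Let $C$ be the hyperreflexivity constant. Take an $N$-tuple $w=a+b$ in $\N$, where $\Vert a\Vert_r,\Vert b\Vert_c\le1$. Choose $\theta>0$ with $N\theta^{2-p}\le1$, and put $\eta=\theta^p/(2N)$. For an integer $m$, let $n=\lceil m^{p^*/2}\rceil$, so that $\sqrt m\le n^{1/p^*}\le2\sqrt m$. Below, $i\in[m]$, $k,k'\in[N]$, and $j,j'\in[n]$, and $c_p$ and $c_p'$ depend only on $p$.

We claim that, for $m$ large enough, there are real numbers $\gamma_{ikj}$ such that
\begin{gather}
\Bigl|\frac1m\sum_i\gamma_{ikj}\gamma_{ik'j'}-\delta_{kk'}\delta_{jj'}\Bigr|\le\eta,\qquad
\Bigl|\frac1n\sum_j\gamma_{ikj}\gamma_{ik'j}-\delta_{kk'}\Bigr|\le\eta,\label{g1}\\
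\sum_{i,k}\Bigl\Vert\sum_j\gamma_{ikj}x_j\Bigr\Vert^2\le c_p^2\,m\bigl(\Vert x\Vert_p^2+N\Vert x\Vert_2^2\bigr)
\quad(x\in\Hi^n).\label{g2}
\end{gather}
Take them to be independent standard Gaussian variables. By Bernstein's inequality and a union bound, \eqref{g1} holds with probability tending to $1$, because $n$ grows polynomially in $m$.

Let $\Gamma$ be the $mN\times n$ matrix $(\gamma_{ikj})$, and let
\[
B=\bigl\{y\in\mathbb R^n:\Vert y\Vert_p^2+N\Vert y\Vert_2^2\le1\bigr\}.
\]
By Chevet's inequality \cite[Theorem~3.20]{LT}, $\E\sup_{y\in B}\Vert\Gamma y\Vert_2$ is at most an absolute constant times
\[
\sqrt{mN}\,\sup_{y\in B}\Vert y\Vert_2+\E\sup_{y\in B}\langle g,y\rangle
\le\sqrt m+\E\Vert g\Vert_{p^*},
\]
where $g$ is a standard Gaussian vector in $\mathbb R^n$. The right side is at most a multiple of $\sqrt m$ depending only on $p$. So, with probability at least $1/2$, \eqref{g2} holds for all real scalar vectors.

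Fix a matrix with both properties. For $x\in\Hi^n$, apply the scalar inequality to $y_j=\operatorname{Re}\langle x_j,\zeta\rangle$, where $\zeta$ is a standard Gaussian vector in the real span of the $x_j$, and integrate over $\zeta$. Since $p\le2$, Minkowski's inequality gives $\E\Vert y\Vert_p^2\le\Vert x\Vert_p^2$. This proves the claim.

For an $N$-tuple $d$ in $B(\Hi)$, define $T_d\colon\ell^p_n(\Hi)\to\ell^2_m(\Hi)$ by
\[
T_d(x)_i=\sum_{k,j}\gamma_{ikj}\,d_k(x_j).
\]
We estimate $\delta(T_a)$. Let $\Vert x\Vert_p\le1$, and let $I=\{j:\Vert x_j\Vert>\theta\}$, so that $|I|\le\theta^{-p}$. Let $P$ be the coordinate projection onto $I$. Then $T_w\circ P$ is a module homomorphism, and
\[
T_a(x)-T_w(Px)=T_a(x-Px)-T_b(Px).
\]
We have $\Vert x-Px\Vert_2^2\le\theta^{2-p}\le1/N$. So $\Vert a\Vert_r\le1$ and \eqref{g2} give
\[
\Vert T_a(x-Px)\Vert^2\le2c_p^2m.
\]
By \eqref{g1}, the Gram matrix of the vectors $m^{-1/2}(\gamma_{ikj})_i$, for $(k,j)\in[N]\times I$, has norm at most $1+\eta N|I|\le2$. Hence
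\[
\Vert T_b(Px)\Vert^2\le2m\sum_{k}\sum_{j\in I}\Vert b_k(x_j)\Vert^2\le2m.
\]
Thus $\delta(T_a)\le c_p'\sqrt m$. It follows that there is a module homomorphism $\Phi$ with
\begin{equation}\label{near}
\Vert T_a-\Phi\Vert\le(C+1)c_p'\sqrt m.
\end{equation}

To an operator $R=(R_{ij})$ from $\ell^p_n(\Hi)$ to $\ell^2_m(\Hi)$ we associate the $N$-tuple
\[
\widehat R_k=\frac1{mn}\sum_{i,j}\gamma_{ikj}R_{ij}.
\]
We show that
\begin{equation}\label{hat}
\Vert\widehat R\Vert_c,\ \Vert\widehat R\Vert_r\le\sqrt{2/m}\,\Vert R\Vert.
\end{equation}
For fixed $j$, the matrix $(\gamma_{ikj})_{i,k}$ has norm at most $\sqrt{2m}$, by \eqref{g1}. So, for $\xi\in\Hi$,
\begin{align*}
\sum_k\Vert\widehat R_k(\xi)\Vert^2
&\le\frac1{nm^2}\sum_j\sum_k\Bigl\Vert\sum_i\gamma_{ikj}R_{ij}(\xi)\Bigr\Vert^2\\
&\le\frac2{nm}\sum_j\sum_i\Vert R_{ij}(\xi)\Vert^2\le\frac2m\Vert R\Vert^2\Vert\xi\Vert^2.
\end{align*}
Next, let $\sum_k\Vert\xi_k\Vert^2\le1$, and put $x^{(i)}_j=\sum_k\gamma_{ikj}\xi_k$. By \eqref{g1}, $\Vert x^{(i)}\Vert_2\le\sqrt{2n}$, and so $\Vert x^{(i)}\Vert_p\le\sqrt2\,n^{1/p}$. Therefore
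\[
\Bigl\Vert\sum_k\widehat R_k(\xi_k)\Bigr\Vert
=\frac1{mn}\Bigl\Vert\sum_iR(x^{(i)})_i\Bigr\Vert
\le\sqrt2\,n^{-1/p^*}\Vert R\Vert\le\sqrt{2/m}\,\Vert R\Vert.
\]
This proves \eqref{hat}.

Finally, $\widehat{T_a}=\Lambda a$, where $\Lambda$ is the scalar matrix with entries $\frac1{mn}\sum_{i,j}\gamma_{ikj}\gamma_{ik'j}$. By \eqref{g1}, $\Vert\Lambda-1\Vert\le N\eta\le1/2$, so $\Vert\Lambda^{-1}\Vert\le2$. The entries of $\Phi$ lie in $\N$, and hence $a'=\Lambda^{-1}\widehat\Phi$ is a tuple in $\N$. By \eqref{near} and \eqref{hat},
\[
\Vert a-a'\Vert_r,\ \Vert a-a'\Vert_c\le2\sqrt2\,(C+1)c_p'.
\]
Put $b'=w-a'=b+(a-a')$, which is also a tuple in $\N$. Both $\Vert a'\Vert_r$ and $\Vert b'\Vert_c$ are at most $1+2\sqrt2\,(C+1)c_p'$. This bound does not depend on $N$ or $w$, so $\N$ is injective.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a $C^*$-algebra, and let $1<p,q<\infty$. Then the following are equivalent.
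\begin{enumerate}
\item[(i)]
Either $q\le2\le p$, or $\A$ is nuclear.
\item[(ii)]
Every derivation from $\A$ to $B(\X,\Y)$ is inner, for all Banach $\A$-modules $\X$ and $\Y$ which are an $L^p$-subquotient and an $L^q$-subquotient, respectively.
\item[(iii)]
The space $\Hom_\A(\X,\Y)$ is hyperreflexive for all $\X$ and $\Y$ as in \textup{(ii)}.
\item[(iv)]
The space $\Hom_\A(L^p(\M),L^q(\M))$ is hyperreflexive for every injective von Neumann algebra $\M$ which contains $\A$ as a unital $C^*$-subalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $q\le2\le p$, this is Corollary~\ref{lp}. If $\A$ is nuclear, then it is amenable \cite{Ha}, and $B(\X,\Y)$ is a dual bimodule because $\Y$ is reflexive.

(ii)$\Rightarrow$(iii). The map $\ad$ induces a continuous bijection from the quotient $B(\X,\Y)/\Hom_\A(\X,\Y)$ onto the Banach space of derivations. Apply the open mapping theorem and \eqref{a1}.

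(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Suppose that $p<2$ or $q>2$. Let $\A$ act on $\K$ in its universal representation. Let
\[
\M=\ell^\infty\,\overline\otimes\,B(\ell^2\otimes\K),
\]
which contains $\A$ through $a\mapsto1\otimes1\otimes a$. Then $L^r(\M)=\ell^r(S^r(\ell^2\otimes\K))$, where $S^r$ denotes the Schatten class.

The dual $\Hi=\K^*$ is a Hilbert space module over $\A$. Left multiplication by a rank one projection is a contractive module projection of $S^r(\ell^2\otimes\K)$ onto a copy of $\ell^2(\Hi)$. It follows that, for every $r$, both $\ell^r(\Hi)$ and $\ell^2(\Hi)$ are ranges of contractive module projections on $L^r(\M)$. By (iv), the spaces
\[
\Hom_\A(\ell^p(\Hi),\ell^2(\Hi))\quad\text{and}\quad\Hom_\A(\ell^2(\Hi),\ell^q(\Hi))
\]
are hyperreflexive.

Taking adjoints for the pairing $\sum_j\langle x_j,z_j\rangle$ carries the second space onto $\Hom_\A(\ell^{q^*}(\Hi),\ell^2(\Hi))$, and preserves distances. It also preserves $\delta$. Indeed, by the Hahn--Banach theorem, $\delta(T)$ is the supremum of $|\langle T(x),z\rangle|$ over those unit vectors $x,z$ for which $\langle\Phi(x),z\rangle=0$ for all module homomorphisms $\Phi$.

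Proposition~\ref{inj} therefore applies, with the exponent $p$ or with the exponent $q^*$, and $\Hom_\A(\Hi,\Hi)$ is injective. This algebra is anti-isomorphic to the commutant $\A'$ in $B(\K)$. Hence $\A''\cong\A^{**}$ is injective. By the theorems of Connes and of Choi and Effros (see \cite[Chapter~9]{BO}), $\A$ is nuclear.
\end{proof}

It is instructive to compare Theorem~\ref{main} with \cite[Theorem~3.9]{AEGV}. That result gives the hyperreflexivity of $\Hom_\M(L^p(\M),L^q(\M))$ whenever $q<p$. For $1<q<p<\infty$, it remains true for the homomorphisms over all subalgebras of all $\M$ precisely when $2$ lies in the interval $[q,p]$.

\begin{thebibliography}{99}

\bibitem{AEGV} J. Alaminos, J. Extremera, M. L. C. Godoy, A. R. Villena, Hyperreflexivity of the space of module homomorphisms between non-commutative $L^p$-spaces, arXiv:2004.11032.

\bibitem{Ar} W. Arveson, Interpolation problems in nest algebras, J. Funct. Anal. 20 (1975), 208--233.

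\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{Ch1} E. Christensen, Perturbations of operator algebras II, Indiana Univ. Math. J. 26 (1977), 891--904.

\bibitem{Ch2} E. Christensen, Extensions of derivations II, Math. Scand. 50 (1982), 111--122.

\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely summing operators}, Cambridge Univ. Press, 1995.

\bibitem{Ha} U. Haagerup, All nuclear $C^*$-algebras are amenable, Invent. Math. 74 (1983), 305--319.

\bibitem{HP} U. Haagerup, G. Pisier, Bounded linear operators between $C^*$-algebras, Duke Math. J. 71 (1993), 889--925.

\bibitem{JX} M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, Ann. Probab. 31 (2003), 948--995.

\bibitem{Ki} E. Kirchberg, The derivation problem and the similarity problem are equivalent, J. Operator Theory 36 (1996), 59--62.

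\bibitem{KLM} C. Kriegler, C. Le Merdy, Tensor extension properties of $C(K)$-representations and applications to unconditionality, arXiv:0901.1025.

\bibitem{Kw} S. Kwapie\'n, Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients, Studia Math. 44 (1972), 583--595.

\bibitem{La} D. R. Larson, Hyperreflexivity and a dual product construction, Trans. Amer. Math. Soc. 294 (1986), 79--88.

\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{LM} C. Le Merdy, $\gamma$-bounded representations of amenable groups, arXiv:1003.1587.

\bibitem{Ma} B. Maurey, Un th\'eor\`eme de prolongement, C. R. Acad. Sci. Paris S\'er. A 279 (1974), 329--332.

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm, S. Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, Duke Math. J. 134 (2006), 165--197.

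\bibitem{O1} OpenAI, Kadison's similarity theorem through uniform derivation estimates, preprint, 23 September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, Vanishing of higher bounded Hochschild cohomology, preprint, 23 September 2026, github.com/openai/math.

\bibitem{P1} G. Pisier, Projections from a von Neumann algebra onto a subalgebra, Bull. Soc. Math. France 123 (1995), 139--153.

\bibitem{P2} G. Pisier, A similarity degree characterization of nuclear $C^*$-algebras, Publ. Res. Inst. Math. Sci. 42 (2006), 691--704.

\bibitem{Ri} J. R. Ringrose, Automatic continuity of derivations of operator algebras, J. London Math. Soc. (2) 5 (1972), 432--438.

\bibitem{TJ} N. Tomczak-Jaegermann, The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1\le p<\infty)$, Studia Math. 50 (1974), 163--182.

\end{thebibliography}

\end{document}
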